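\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CT}{C_b(\Psi)}
\newcommand{\KP}{\mathcal K_\Psi}
\newcommand{\HP}{H^\infty(\mathcal K_\Psi)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Test Functions, Positive Extensions and Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A57 (Primary), 47A13, 47A48, 46A22, 46E22 (Secondary)}
\keywords{Agler-Schur class, test functions, transfer functions,
  M.~Riesz extension theorem, von Neumann inequality}

\begin{document}

\begin{abstract}
  We give a short proof of the realization theorem of Dritschel and
  McCullough for an arbitrary collection of test functions.  A function
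  has norm at most one exactly when a certain explicit linear functional
  is positive, and its Agler decompositions are the positive extensions
  of that functional.  The extension theorem of M.~Riesz therefore gives
  a decomposition on the whole underlying set at once.  The von Neumann
  inequality is proved directly from the definition of the norm, without
  transfer functions.  An example shows that the weak continuity implicit
  in the original condition on strictly contractive representations
  cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Agler \cite{Ag} proved that a holomorphic function $f$ on the polydisk
$\mathbb D^d$ satisfies $\|f(T)\|\le1$ for all commuting $d$-tuples $T$
of strict contractions if and only if
\begin{equation}
  \label{eq:polydisk}
  1-f(z)f(w)^*=\sum_{j=1}^d\Gamma_j(z,w)(1-z_jw_j^*)
\end{equation}
for some positive kernels $\Gamma_j$, and that such functions are the
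transfer functions of unitary colligations.  (A star on a scalar means
complex conjugation.)  Building on \cite{AM}, \cite{Am} and \cite{DMM},
Dritschel and McCullough \cite[Theorem~2.2]{DM} replaced $\mathbb D^d$
by any set $X$ and the coordinates by any collection $\Psi$ of test
functions.  Our purpose is to simplify the proof of their theorem.

That proof has two substantial parts.  The first produces the analogue
of \eqref{eq:polydisk}.  The decomposable matrices over a finite subset
of $X$ are shown to form a closed cone with interior.  A separating
functional is converted into a representation, and then by a dual basis
into a kernel.  Finally, the decompositions over finite sets are shown to
form compact sets, and are glued by Kurosh's theorem.  The second part
produces the von Neumann inequality.  A spectral measure on the
Stone-\v Cech compactification of $\Psi$ is discretized, the resulting
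transfer functions are shown to converge, and each of them is
approximated in turn by means of a Neumann series.

Cone separation followed by a passage to the limit remains the usual
route to a decomposition.  See \cite{BG} and \cite{Dr} for test
functions, and the recent proof of Hartz and Wang \cite{HW} for the
polydisk.  A different route, due to Lata, Mittal and Paulsen
(\cite{LMP}, \cite{MP}), uses the Blecher-Ruan-Sinclair characterization
of operator algebras and a factorization theorem.

Here each of the two parts is replaced by one application of the
Hahn-Banach theorem.  For the first, we observe that the hypothesis on
$\varphi$ is the positivity of the functional
\begin{equation*}
  \big((1-\psi(x)\psi(y)^*)k(x,y)\big)_{x,y\in X,\ \psi\in\Psi}
  \longmapsto\sum_{x,y}(1-\varphi(x)\varphi(y)^*)k(x,y),
\end{equation*}
where $k$ runs over the finitely supported Hermitian matrices, and that
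the kernel being sought is a positive extension of it.  No cone has to be
proved closed and nothing has to be glued.  For the second, we
interpolate $\varphi$ on finite sets by functions which are almost
contractive in the given representation.  This needs no spectral measure,
compactification or realization.  The passage between decompositions and
colligations is the familiar lurking isometry argument, which we include
but do not change.

Both ideas have antecedents.  Certificates of positivity have been
obtained by extension since M.~Riesz's work on the moment problem
\cite{Ri}.  The closest instance we know is the linear Positivstellensatz
of Helton, Klep and McCullough \cite{HKM}, which rests on Arveson's
extension theorem.  When $X$ and $\Psi$ are finite, our argument amounts
to semidefinite duality.  Ball, Marx and Vinnikov \cite{BMV} also encode
positive kernels as positive maps, working on finite sets and then using
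Kurosh's theorem.  Proposition~\ref{prop:local} adapts the method by
which Cole, Lewis and Wermer \cite{CLW} compute quotient norms of uniform
algebras, and bounded nets of interpolants indexed by finite sets are
used throughout \cite{MP}.  What we add is the observation that these
ideas prove the test function theorem directly and in full generality.

\section{Preliminaries and Main Results}

The definitions in this section are those of \cite{DM}.

\subsection{Test functions and evaluations}

A nonempty family $\Psi$ of complex functions on a nonempty set $X$ is a
\emph{collection of test functions} if
\begin{enumerate}
\item[(T1)] $\sup_{\psi\in\Psi}|\psi(x)|<1$ at every $x\in X$; and
\item[(T2)] whenever $F\subset X$ is finite, the restrictions $\psi|_F$
  generate $\mathbb C^F$ as a unital algebra.
\end{enumerate}
Give $\Psi$ the topology of pointwise convergence, and let $\CT$ be the
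$C^*$-algebra of bounded continuous functions on it.  Define
$E(x)\in\CT$ by $E(x)(\psi)=\psi(x)$.  The letter $F$ always denotes a
nonempty finite subset of $X$.  By (T1),
\begin{equation*}
  \delta_F:=\min_{x\in F}\big(1-\|E(x)\|^2\big)>0.
\end{equation*}

\subsection{Kernels and the algebra $\HP$}

A kernel $k:X\times X\to\mathbb C$ is \emph{positive} if
\begin{equation*}
  \|g\|_k^2:=\sum_{x,y}g(x)g(y)^*k(x,y)\ge0
\end{equation*}
for all finitely supported $g:X\to\mathbb C$.  For such $k$, a function
$f$ on $X$ and $c\ge0$, the kernel $(c^2-f(x)f(y)^*)k(x,y)$ is positive
precisely when
\begin{equation}
  \label{eq:mult}
  \|fg\|_k\le c\,\|g\|_k\qquad\text{for all finitely supported }g.
\end{equation}
Let $\KP$ be the set of positive kernels for which \eqref{eq:mult} holds
with $c=1$ for every $f\in\Psi$.  Let $\HP$ be the set of $f$ for which
\eqref{eq:mult} holds with a single $c$ for every $k\in\KP$.  The least
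such $c$ is $\|f\|$.

Some facts can be read off from \eqref{eq:mult}.  The set $\KP$ is a
convex cone, and with $k$ it contains $g(x)k(x,y)g(y)^*$ for any function
$g$.  It also contains the kernel $s_F$ which is the identity matrix on
$F\times F$ and zero elsewhere, whence $|f(x)|\le\|f\|$.  The space $\HP$
is a unital normed algebra whose closed unit ball contains $\Psi$ and is
closed under pointwise limits.

For $Y\subset X$, a kernel $\Gamma:Y\times Y\to\CT^*$ is \emph{positive}
if $\sum_{x,y}\Gamma(x,y)(u(x)u(y)^*)\ge0$ for all finitely supported
$u:Y\to\CT$.  An \emph{Agler decomposition} of $\xi:Y\to\mathbb C$ is a
positive kernel $\Gamma$ on $Y$ such that
\begin{equation}
  \label{eq:agler}
  1-\xi(x)\xi(y)^*=\Gamma(x,y)(1-E(x)E(y)^*),\qquad x,y\in Y.
\end{equation}

\subsection{Colligations, transfer functions and representations}

A \emph{colligation} $\Sigma=(U,\mathcal E,\rho)$ consists of a Hilbert
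space $\mathcal E$, a unital $*$-representation
$\rho:\CT\to B(\mathcal E)$, and a unitary
$U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on
$\mathcal E\oplus\mathbb C$.  The operators $Z(x)=\rho(E(x))$ have norm
less than one, so we may form the \emph{transfer function}
\begin{equation*}
  W_\Sigma(x)=D+CZ(x)(I-AZ(x))^{-1}B.
\end{equation*}

A \emph{representation} of $\HP$ is a unital homomorphism $\pi$ into the
bounded operators on a Hilbert space.  It is \emph{weakly continuous} if
$\pi(f_\alpha)\to\pi(f)$ in the weak operator topology whenever
$(f_\alpha)$ is a bounded net in $\HP$ with pointwise limit $f$.  The
class $\mathbb F$ consists of the weakly continuous representations with
$\|\pi(\psi)\|\le1$ for all $\psi\in\Psi$.

\subsection{Realization and interpolation}

\begin{theorem}[{\cite[Theorem~2.2]{DM}}]
  \label{thm:main}
  Let $\Psi$ be a collection of test functions on $X$.  For
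  $\varphi:X\to\mathbb C$, these conditions are equivalent:
  \begin{itemize}
  \item[(i)] $\varphi$ lies in the closed unit ball of $\HP$;
  \item[(iiF)] $\varphi|_F$ has an Agler decomposition for every finite
    $F\subset X$;
  \item[(iiX)] $\varphi$ has an Agler decomposition;
  \item[(iii)] $\varphi$ is the transfer function of a colligation;
  \item[(ivS)] $\varphi\in\HP$, and $\|\pi(\varphi)\|\le1$ for those
    $\pi\in\mathbb F$ with $\|\pi(\psi)\|<1$ for all $\psi\in\Psi$;
  \item[(ivF)] $\varphi\in\HP$, and $\|\pi(\varphi)\|\le1$ for all
    $\pi\in\mathbb F$.
  \end{itemize}
\end{theorem}

\begin{remark}
  The wording of (ivS) in \cite{DM} does not mention weak continuity,
  because representations with $\|\pi(\psi)\|<1$ for all $\psi$ are
  presented in \cite[\S2.3]{DM} as members of $\mathbb F$.  Membership is
  not automatic, so we have made it explicit.  If (ivS) is instead taken
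  over all bounded representations with $\|\pi(\psi)\|<1$, it still
  implies the other conditions, by the same proof.  The converse is then
  false, as Proposition~\ref{prop:example} shows.  Thus on either
  reading we prove every implication which is true.
\end{remark}

The companion interpolation theorem comes from the same ingredients.

\begin{theorem}[{\cite[Theorem~2.3]{DM}}]
  \label{thm:interp}
  Let $F\subset X$ have $n$ points.  For $\xi:F\to\mathbb C$, these
  conditions are equivalent:
  \begin{enumerate}[(i)]
  \item $\xi$ extends to a function in the closed unit ball of $\HP$;
  \item $(1-\xi(x)\xi(y)^*)k(x,y)$ is positive on $F$ for every
    $k\in\KP$;
  \item $\xi$ has an Agler decomposition.
  \end{enumerate}
  If they hold and $\Psi$ is compact, the extension can be taken to be
  $W_\Sigma$, where $\mathcal E=\mathbb C^n\otimes L^2(\mu)$ for a finite
  positive measure $\mu$ on $\Psi$, and $\rho$ acts by multiplication.
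\end{theorem}

\subsection{Organization}

Section~\ref{sec:ingredients} proves four mutually independent
statements, from which the theorems are assembled in
Section~\ref{sec:proofs}.  Theorem~\ref{thm:main} needs only the
Hahn-Banach theorem and elementary facts about Hilbert spaces and
$C^*$-algebras.  Section~\ref{sec:examples} contains two examples
concerning (ivS).

\section{Ingredients}
\label{sec:ingredients}

\subsection{A positive extension}

We use the Hahn-Banach theorem in the form due to M.~Riesz \cite{Ri}.
\begin{quote}
  \emph{Let $V$ be a real vector space ordered by a convex cone, and $S$
  a subspace such that every $v\in V$ satisfies $v\le s$ for some
  $s\in S$.  Then every positive linear functional $\lambda$ on $S$ has a
  positive linear extension to $V$.}
\end{quote}
Indeed, $v\mapsto\inf\{\lambda(s):s\in S,\ s\ge v\}$ is finite and
sublinear, equals $\lambda$ on $S$, and is nonpositive for $v\le0$.  Any
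linear extension of $\lambda$ which it dominates is therefore positive.

\begin{proposition}
  \label{prop:extension}
  Let $Y\subset X$.  A function $\xi:Y\to\mathbb C$ has an Agler
  decomposition if and only if
  \begin{equation}
    \label{eq:pick}
    (1-\xi(x)\xi(y)^*)k(x,y)\ \text{ is positive on $Y$ for every }
    k\in\KP.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\mathcal M$ consist of the $Y\times Y$ matrices over $\CT$ with
  finitely many nonzero entries.  It is the union of the $C^*$-algebras
  $M_F(\CT)$, $F\subset Y$, and $m\ge0$ means that the scalar matrix
  $m(\psi)$ is positive for each $\psi$.  The formula
  \begin{equation*}
    \Lambda(m)=\sum_{x,y}\Gamma(x,y)(m(x,y))
  \end{equation*}
  identifies the positive kernels $\Gamma$ on $Y$ with the positive
  linear functionals $\Lambda$ on $\mathcal M$.  This is because each
  $m\ge0$ is a finite sum of matrices $(u(x)u(y)^*)$, with $u$ running
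  over the columns of $m^{1/2}$, and because a positive functional is
  bounded on each $M_F(\CT)$.

  For a finitely supported Hermitian scalar matrix $k$ on $Y$, extended
  by zero to $X$, put
  \begin{equation*}
    \widehat k(x,y)=(1-E(x)E(y)^*)k(x,y),\qquad
    \lambda(\widehat k)=\sum_{x,y}(1-\xi(x)\xi(y)^*)k(x,y).
  \end{equation*}
  For any one $\psi\in\Psi$ we have
  \begin{equation*}
    k(x,y)=\sum_{j\ge0}\psi(x)^j\;\widehat k(x,y)(\psi)\;\psi(y)^{*j}.
  \end{equation*}
  So $\widehat k$ determines $k$, and $\lambda$ is a well defined real
  linear functional on the space $S$ of all $\widehat k$.  The same
  formula shows that $k$ is positive if $\widehat k$ is.  Hence
  $\widehat k\ge0$ if and only if $k\in\KP$.

  It follows that \emph{\eqref{eq:pick} holds if and only if $\lambda$ is
  positive}.  In one direction, the entries of a positive matrix have
  nonnegative sum.  In the other, given $k\in\KP$ and $g$ finitely
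  supported in $Y$, use the kernel $g(x)k(x,y)g(y)^*$ in the definition
  of $\lambda$.

  On the other hand, \emph{\eqref{eq:agler} holds if and only if
  $\Lambda$ extends $\lambda$}, since
  \begin{equation*}
    \Lambda(\widehat k)=\sum_{x,y}\Gamma(x,y)(1-E(x)E(y)^*)\,k(x,y)
  \end{equation*}
  and every matrix is a linear combination of Hermitian ones.

  It remains to see that a positive $\lambda$ has a positive extension.
  Every selfadjoint $m\in M_F(\CT)$ satisfies
  $m\le\delta_F^{-1}\|m\|\,\widehat{s_F}$.  So Riesz's theorem extends
  $\lambda$ to the selfadjoint part of $\mathcal M$, and complex
  linearity extends it to $\mathcal M$.
\end{proof}

\subsection{The lurking isometry}

The next argument is standard (\cite{AM}, \cite{Am}, \cite{DM}).

\begin{proposition}
  \label{prop:lurking}
  Let $Y\subset X$.  A function $\xi:Y\to\mathbb C$ has an Agler
  decomposition if and only if $\xi=W_\Sigma|_Y$ for some colligation
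  $\Sigma$.
\end{proposition}

\begin{proof}
  For a colligation $\Sigma$, the equations
  \begin{equation}
    \label{eq:system}
    U\big(Z(x)h(x)\oplus1\big)=h(x)\oplus\xi(x),\qquad x\in Y,
  \end{equation}
  hold exactly when $h(x)=(I-AZ(x))^{-1}B$ and $\xi=W_\Sigma|_Y$.  Taking
  inner products in \eqref{eq:system} gives
  \begin{equation}
    \label{eq:gram}
    \ip{Z(x)h(x)}{Z(y)h(y)}+1=\ip{h(x)}{h(y)}+\xi(x)\xi(y)^*.
  \end{equation}
  This is \eqref{eq:agler} for the kernel
  \begin{equation}
    \label{eq:gns}
    \Gamma(x,y)(a)=\ip{\rho(a)h(x)}{h(y)},
  \end{equation}
  which is positive because
  $\sum\Gamma(x,y)(u(x)u(y)^*)=\|\sum\rho(u(x))h(x)\|^2$.

  Conversely, let $\Gamma$ be an Agler decomposition of $\xi$.  Let
  $\mathcal E$ be the Hausdorff completion of the finitely supported
  functions $Y\to\CT$ under $\ip uv=\sum\Gamma(x,y)(u(x)v(y)^*)$.  For
  $a\in\CT$ and $b=(\|a\|^2-a^*a)^{1/2}$ we have
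  $\|a\|^2\|u\|^2-\|au\|^2=\|bu\|^2\ge0$.  So $\rho(a)u=au$ defines a
  unital $*$-representation on $\mathcal E$.  Let $h(x)$ be the class of
  the function equal to $1$ at $x$ and $0$ elsewhere.  Then
  \eqref{eq:gns} holds, and therefore so does \eqref{eq:gram}.  Thus
  \eqref{eq:system} defines an isometry from one closed subspace of
  $\mathcal E\oplus\mathbb C$ onto another.

  Add to $\mathcal E$ an infinite dimensional summand of dimension at
  least $\dim\mathcal E$, and let $\rho(a)$ act there as the scalar
  $a(\psi_0)$ for a fixed $\psi_0\in\Psi$.  The orthogonal complements of
  the two subspaces now have equal dimension, so the isometry extends to
  a unitary $U$.
\end{proof}

\subsection{A norming family}

Strict contractions are obtained by the usual device of adding a small
multiple of the identity to a kernel (compare \cite{HW}).

\begin{lemma}
  \label{lem:norming}
  There is a set $\mathcal R\subset\mathbb F$ such that
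  $\|\tau(\psi)\|<1$ for all $\tau\in\mathcal R$ and $\psi\in\Psi$, and
  $\|f\|=\sup_{\tau\in\mathcal R}\|\tau(f)\|$ for all $f\in\HP$.
\end{lemma}

\begin{proof}
  Given $F$, $k\in\KP$ and $\epsilon>0$, put
  $k'=k+\epsilon s_F\in\KP$.  The functions supported in $F$ form a
  finite dimensional Hilbert space under $\|\cdot\|_{k'}$.  Let $\tau(f)$
  be multiplication by $f$ on this space, and let $\mathcal R$ be the set
  of all such $\tau$.  Each $\tau$ is weakly continuous, being a linear
  function of $f|_F$.  For $g\ne0$ supported in $F$,
  \begin{equation*}
    \|g\|_{k'}^2-\|\psi g\|_{k'}^2
    \ge\epsilon\,\delta_F\sum_{x\in F}|g(x)|^2>0,
  \end{equation*}
  so $\|\tau(\psi)\|<1$ by finite dimensionality.  Since $k'\in\KP$, we
  have $\|\tau(f)\|\le\|f\|$.  Conversely, if $\|\tau(f)\|\le c$ for all
  $\tau\in\mathcal R$, then letting $\epsilon\to0$ gives \eqref{eq:mult}
  for every $k\in\KP$.
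\end{proof}

\subsection{Interpolation in a representation}

No continuity is assumed in the following proposition.

\begin{proposition}
  \label{prop:local}
  Let $\sigma:\HP\to B(\mathcal H)$ be a representation with
  $\|\sigma(\psi)\|\le1$ for all $\psi\in\Psi$.  If $\|\varphi\|\le1$,
  $F\subset X$ is finite and $c>1$, then some $f\in\HP$ satisfies
  $f|_F=\varphi|_F$ and $\|\sigma(f)\|<c$.
\end{proposition}

\begin{proof}
  Suppose not.  Then every member of
  \begin{equation*}
    \mathcal C=\{\sigma(f)^*\sigma(f)+P:\ f\in\HP,\ f|_F=\varphi|_F,\
    P\ge0\}
  \end{equation*}
  has norm at least $c^2$.  This set is convex, because for operators
  $a,b$ and $e=ta+(1-t)b$, $0\le t\le1$,
  \begin{equation*}
    ta^*a+(1-t)b^*b=e^*e+t(1-t)(a-b)^*(a-b).
  \end{equation*}
  Separate $\mathcal C$ from the open ball of radius $c^2$ in the real
  Banach space of selfadjoint operators.  We get a functional $\omega$ of
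  norm one with $\omega\ge c^2$ on $\mathcal C$.  Since $P\ge0$ is
  arbitrary, $\omega$ is positive.  Extend it complex linearly to
  $B(\mathcal H)$.  Then $\omega(\sigma(f_2)^*\sigma(f_1))$ is a
  semi-inner product on $\HP$, and its seminorm $p$ satisfies
  \begin{equation*}
    p(1)\le1,\qquad p(\psi f)\le p(f)\ \text{ for }\psi\in\Psi,\qquad
    p(f)\ge c\ \text{ if }f|_F=\varphi|_F.
  \end{equation*}

  By (T2), restriction maps $\HP$ onto $\mathbb C^F$.  Consider the
  quotient seminorm
  \begin{equation*}
    q(g)=\inf\{p(f):f|_F=g\},\qquad g\in\mathbb C^F.
  \end{equation*}
  It too comes from a semi-inner product: in the Hilbert space determined
  by $p$, the number $q(f|_F)$ is the length of the component of $f$
  orthogonal to the functions vanishing on $F$.  Thus $q=\|\cdot\|_k$ for
  a positive kernel $k$ supported on $F\times F$.  Taking infima in
  $p(\psi f)\le p(f)$ gives $q(\psi g)\le q(g)$, so $k\in\KP$.  As
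  $\|\varphi\|\le1$, we reach the contradiction
  \begin{equation*}
    c\le q(\varphi|_F)\le q(1)\le p(1)\le1.\qedhere
  \end{equation*}
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof that (i), (iiF), (iiX) and (iii) are equivalent}

Condition (i) is \eqref{eq:pick} for $Y=X$ and $\xi=\varphi$.  Positivity
is tested on finite sets, so (i) is also the assertion that
\eqref{eq:pick} holds for every $\varphi|_F$.  By
Proposition~\ref{prop:extension}, it is therefore equivalent both to
(iiX) and to (iiF).  By Proposition~\ref{prop:lurking}, (iiX) is
equivalent to (iii).

\subsubsection{Proof of (i) implies (ivF)}

Let $\pi\in\mathbb F$ and $c>1$.  By Lemma~\ref{lem:norming}, the
representation $\sigma=\pi\oplus\bigoplus_{\tau\in\mathcal R}\tau$
satisfies $\|\sigma(f)\|=\max\{\|\pi(f)\|,\|f\|\}$.  For each $F$,
Proposition~\ref{prop:local} provides $f_F$ agreeing with $\varphi$ on
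$F$, with $\|f_F\|<c$ and $\|\pi(f_F)\|<c$.  Directed by inclusion,
$(f_F)$ is a bounded net with pointwise limit $\varphi$.  Hence
$\pi(f_F)\to\pi(\varphi)$ weakly, and $\|\pi(\varphi)\|\le c$.  Let
$c\to1$.

\subsubsection{Proof of (ivF) implies (ivS) implies (i)}

The first implication is trivial.  For the second, apply (ivS) to the
representations of Lemma~\ref{lem:norming}.\qed

\subsection{Proof of Theorem~\ref{thm:interp}}

By the definition of the norm, (i) implies (ii).
Proposition~\ref{prop:extension} shows that (ii) implies (iii).  Given
(iii), Proposition~\ref{prop:lurking} extends $\xi$ to a transfer
function, which has norm at most one by Theorem~\ref{thm:main}.

Now let $\Psi$ be compact.  Before its enlargement, the space
$\mathcal E$ in the proof of Proposition~\ref{prop:lurking} is generated
under $\rho$ by the $n$ vectors $h(x)$.  So $\rho$ is a direct sum of at
most $n$ cyclic representations of $C(\Psi)$, each equivalent to
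multiplication on $L^2(\mu_j)$ for a finite positive measure $\mu_j$.
Put $\mu=\sum\mu_j$.  Multiplying the $j$th summand by
$(d\mu_j/d\mu)^{1/2}$ embeds $\mathcal E$ isometrically in
$\mathbb C^n\otimes L^2(\mu)$ and intertwines the actions of $C(\Psi)$.
Thus \eqref{eq:gram} holds in this space.  The isometry defined by
\eqref{eq:system} has finite dimensional domain, so it extends to a
unitary with no further enlargement.\qed

\section{Examples}
\label{sec:examples}

The first example shows that (ivS), as stated here, contains Agler's
original condition.  The second shows that it cannot be widened to all
bounded representations.

\subsection{The polydisk}

Let $\Psi$ consist of the coordinate functions on $X=\mathbb D^d$, so
that \eqref{eq:agler} becomes \eqref{eq:polydisk}.  By (iii), the members
of $\HP$ are holomorphic.  A bounded net in $\HP$ is uniformly bounded,
so if it converges pointwise then it converges uniformly on compact sets.
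By Cauchy's formula, $f\mapsto f(T)$ therefore belongs to $\mathbb F$ for
each commuting tuple $T$ of strict contractions, and
$\|f(T)\|\le\|f\|$.

Conversely, each $\tau$ in Lemma~\ref{lem:norming} has the form
$f\mapsto f(T)$, and the last step of that proof does not require $f$ to
be in $\HP$.  So a holomorphic $f$ with $\|f(T)\|\le1$ for all such $T$
satisfies (i).

\subsection{A representation which annihilates the test functions}

We use the standard $2\times2$ representation attached to a point
derivation, on a continuous analogue of the infinite polydisk of
\cite[\S5.2]{DM}.

\begin{proposition}
  \label{prop:example}
  There are a compact collection of test functions $\Psi$, a function
  $\varphi$ with $\|\varphi\|\le1$, and a bounded representation $\pi$ of
  $\HP$ on $\mathbb C^2$ such that $\pi(\psi)=0$ for all $\psi\in\Psi$
  and $\|\pi(\varphi)\|=2$.
\end{proposition}

\begin{proof}
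  Let $X$ be the open unit ball of $C[0,1]$, and let $\Psi$ consist of
  the functions $\psi_t(x)=x(t)$, $0\le t\le1$.  Condition (T1) is clear,
  and (T2) holds because $\Psi$ separates points.  As a continuous image
  of $[0,1]$, the set $\Psi$ is compact.  Put
  \begin{equation*}
    \varphi(x)=\int_0^1x(t)\,dt.
  \end{equation*}
  Riemann sums exhibit $\varphi$ as a pointwise limit of convex
  combinations of test functions, so $\|\varphi\|\le1$.

  If $\|f\|\le1$, then Theorem~\ref{thm:main}(iii) gives
  $f(x)=D+CZ(x)B+O(\|x\|^2)$ as $x\to0$, and here $Z$ is the restriction
  of a linear contraction on $C[0,1]$.  By scaling, every $f\in\HP$ has a
  Fr\'echet derivative at $0$, given by a complex measure $\nu_f$ on
  $[0,1]$ with $\|\nu_f\|\le\|f\|$.  Let $\partial f$ be the value on
  $[0,1]$ of the nonatomic part of $\nu_f$.  Then $\partial$ is linear
  and $|\partial f|\le\|f\|$.  The product rule gives
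  $\partial(fg)=f(0)\,\partial g+g(0)\,\partial f$.  Consequently
  \begin{equation*}
    \pi(f)=\begin{pmatrix}f(0)&2\,\partial f\\0&f(0)\end{pmatrix}
  \end{equation*}
  is a bounded representation.  The functions $\psi_t$ and $\varphi$
  vanish at $0$.  Since $\nu_{\psi_t}$ is a point mass, $\pi(\psi_t)=0$.
  Since $\nu_\varphi$ is Lebesgue measure, $\|\pi(\varphi)\|=2$.
\end{proof}

\end{document}
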